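\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\begin{document}

\title{The Kobayashi--Royden coincidence theorem\\
for almost complex manifolds\\ without semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kruglikov's theorem that the Kobayashi
pseudodistance of an almost complex manifold is the integrated form of the
Kobayashi--Royden pseudonorm. The known proof rests on the upper
semicontinuity of the pseudonorm, and thus on a deformation theorem for large
pseudoholomorphic disks. Ours constructs only small disks in a coordinate
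ball. It applies to all H\"older continuous structures, for which
semicontinuity can fail.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Kobayashi's pseudodistance, which dates from 1967 (\cite{Ko}), is built from
chains of disks. Give the unit disk $\D\subset\C$ the metric
$|d\zeta|/(1-|\zeta|^2)$, with distance $d_\D$, so that
$d_\D(0,s)=\artanh s$ for $0\le s<1$. For points $p,q$ of a complex manifold
$M$ one puts
\[
d_M(p,q)=\inf\sum_{k=1}^m d_\D(z_k,w_k),
\]
where $f_1,\dots,f_m:\D\to M$ are holomorphic, $f_1(z_1)=p$,
$f_k(w_k)=f_{k+1}(z_{k+1})$ and $f_m(w_m)=q$. Royden (\cite{Ro}) showed that
$d_M$ is also obtained by integrating a pseudonorm $F_M$ along paths.
Kruglikov and Overholt (\cite{KO}) carried the definition of $d_M$ over to
almost complex manifolds by using pseudoholomorphic disks, and Kruglikov
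(\cite[Theorem~1]{Kr1}, \cite{Kr2}) proved Royden's theorem in that setting.

Like Royden, Kruglikov majorizes $F_M$ along a path by a continuous function
and passes to Riemann sums. For this $F_M$ must be upper semicontinuous, which
is the hard part of the proof: an arbitrarily large disk has to be deformed so
that its center and tangent vector move in a prescribed way. The simplest
proof of this step known to us is that of Ivashkovich and Rosay
(\cite[Appendix~2]{IR}; see also \cite{ST}), for structures of class
$C^{1+\lambda}$. They normalize the structure along the disk, prove that the
linearized Cauchy--Riemann operator is onto, and apply an implicit function
theorem.

In this paper the deformation step is removed, together with the majorant and
the Riemann sums. Small disks show that $d_M$ is locally Lipschitz, an
estimate that Kruglikov's argument also uses. Along a path $\gamma$ the
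function $t\mapsto d_M(p,\gamma(t))$ is therefore the integral of its
derivative. This derivative can be estimated by one disk at one point, with no
uniformity in $t$. The measurability of $F_M$ follows from the
Arzel\`a--Ascoli theorem.

Semicontinuity is neither used nor reproved here, and it cannot be concealed
in the argument. Indeed, the proof works for every H\"older continuous
structure, while Ivashkovich, Pinchuk and Rosay (\cite{IPR}) found a structure
of class $C^{1/2}$ whose pseudonorm is not upper semicontinuous. We have not
seen the theorem stated in this generality. In \cite[\S1.a]{IR} even the
measurability of $F_M$ along paths is left undecided for $C^1$ structures.

Several ingredients are borrowed. The small disks come from the fixed point
scheme of Nijenhuis and Woolf (\cite{NW}; see \cite[Appendix~1]{IR}), in which
we change only the normalization. Disks through two nearby points appear, for
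smoother structures, in \cite{KO} and \cite[Lemma~1]{De}. The comparison of a
path with a tangent disk is Royden's, as in \cite{Kr1}. Differentiating a
distance along a path is a standard device of metric geometry; for invariant
distances on complex manifolds see Venturini \cite{Ven} and Pang \cite{Pa}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{The pseudonorm and its basic properties}

Let $M^{2n}$ be a connected smooth manifold with an almost complex structure
$J$ that is locally of H\"older class $C^\lambda$ for some $0<\lambda<1$.
Every smooth structure qualifies. Write $\zeta=x+iy$. A \emph{disk} is a $C^1$
map $f:\D\to M$ with $f_y=J(f)f_x$. By its definition through chains of disks,
$d_M$ is symmetric, satisfies the triangle inequality, and obeys
$d_M(f(z),f(w))\le d_\D(z,w)$ for every disk $f$.

For vector or matrix valued functions on $\overline\D$ we use the norms
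\[
\|g\|_\lambda=\sup|g|+\sup_{\zeta\ne\zeta'}
\frac{|g(\zeta)-g(\zeta')|}{|\zeta-\zeta'|^\lambda},
\qquad
\|u\|_{1+\lambda}=\sup|u|+\|u_x\|_\lambda+\|u_y\|_\lambda .
\]
We quote two classical facts about the Cauchy--Riemann equation.
\begin{itemize}
\item[(A)] The operator
$Tg(w)=\frac1{2\pi i}\int_\D\frac{g(\zeta)}{\zeta-w}\,d\zeta\wedge d\bar\zeta$
is bounded from $C^\lambda(\overline\D)$ to $C^{1+\lambda}(\overline\D)$, and
$\bar\partial Tg=g$, where $\bar\partial=\frac12(\partial_x+i\partial_y)$
(\cite[Theorem~1.32]{Vek}).
\item[(B)] Disks are locally of class $C^{1+\lambda}$, and they are smooth if
$J$ is smooth (\cite{NW}; see also \cite[\S1.d]{IR}).
\end{itemize}

\begin{dfn}
The Kobayashi--Royden pseudonorm of $v\in T_pM$ is
\[
F_M(v)=\inf\{1/r:\ r>0,\ \text{some disk $f$ has } f(0)=p,\ f_x(0)=rv\}.
\]
\end{dfn}

Clearly $F_M(0)=0$ and $F_M(tv)=tF_M(v)$ for $t>0$. Finiteness is part of
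Proposition~\ref{local}.

\begin{prop}\label{schwarz}
If $f$ is a disk and $\xi\in T_z\D$, then $F_M(f_*\xi)\le|\xi|/(1-|z|^2)$.
\end{prop}

\begin{proof}
Let $\xi\ne0$ and $r=(1-|z|^2)/|\xi|$. Some automorphism $\mu$ of $\D$ has
$\mu(0)=z$ and $\mu'(0)=r\xi$. Use the disk $f\circ\mu$ in the definition.
\end{proof}

\begin{prop}\label{borel}
The function $F_M$ is Borel measurable on $TM$.
\end{prop}

\begin{proof}
Embed $M$ as a closed submanifold of some $\R^N$. For $k\in\mathbb N$, the
disks $f$ that extend to $\overline\D$ with $\|f\|_{1+\lambda}\le k$ form a
$C^1$-compact set. This follows from the Arzel\`a--Ascoli theorem, since both
the bound and the equation pass to $C^1$ limits. Their vectors $f_x(0)$
therefore form a compact set $E_k\subset TM$. For $c>0$ we have
\[
\{F_M<c\}=\bigcup_k\{tw:\ 0<t<c,\ w\in E_k\}.
\]
The inclusion $\supset$ is immediate. Conversely, let a disk $f$ have
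$f_x(0)=rv$ with $1/r<c$, and choose $\rho\in(0,1)$ with $1/(\rho r)<c$.
By (B) the disk $f(\rho\zeta)$ has finite norm, so $\rho rv\in E_k$ for some
$k$. Thus $\{F_M<c\}$ is a countable union of compact sets.
\end{proof}

We now construct the small disks. Around a given point of $M$ take a chart
with values in $\C^n$, centered at that point, such that $J(0)=i$ and the
image contains the closed unit ball. For $0\le s<1$ and a $C^1$ map
$u:\D\to\C^n$ put
\[
\Delta_su=\int_0^1u_x(ts)\,dt.
\]
Then $u(s)=u(0)+s\Delta_su$ and $\Delta_0u=u_x(0)$.

\begin{lem}
There is $\delta>0$ such that for all $a,v\in\C^n$ with $|a|,|v|\le\delta$
and all $s\in[0,1)$, some disk $u$ in the chart satisfies $u(0)=a$ and
$\Delta_su=v$.
\end{lem}

\begin{proof}
Consider the real linear operators $A(z)=\frac12(\mathbf 1+iJ(z))$. We have
$A(0)=0$, and $|A(z)-A(z')|\le H|z-z'|^\lambda$ on the closed unit ball for
some $H$. Since $\bar\partial u-A(u)u_x=\frac i2(u_y-J(u)u_x)$, the equation
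of disks is
\[
\bar\partial u=A(u)u_x. \tag{$*$}
\]
Put $Qw=w-w(0)-\zeta\,\Delta_sw$. For every $s$,
\[
(Qw)(0)=0,\quad \Delta_sQw=0,\quad \bar\partial Qw=\bar\partial w,\quad
\|Qw\|_{1+\lambda}\le4\|w\|_{1+\lambda}.
\]
By (A), a fixed point of
\[
\Phi(u)=a+\zeta v+QT\bigl(A(u)u_x\bigr)
\]
solves $(*)$ and has $u(0)=a$, $\Delta_su=v$. We look for one in
$B=\{u:\|u\|_{1+\lambda}\le\ve\}$, where $0<\ve\le1$. This is a convex
compact subset of $C^1(\overline\D;\C^n)$.

Each $u\in B$ is bounded by $\ve$ and is $\ve$-Lipschitz. Hence
$\|A(u)\|_\lambda\le2H\ve^\lambda$, so that
\[
\|A(u)u_x\|_\lambda\le2H\ve^{1+\lambda},\qquad
\|\Phi(u)\|_{1+\lambda}\le4\delta+8H\|T\|\,\ve^{1+\lambda}.
\]
Fix $\ve$ with $8H\|T\|\ve^\lambda\le\frac12$ and put $\delta=\ve/8$. These
choices do not depend on $a,v,s$, and they give $\Phi(B)\subset B$.

Suppose $u_k\to u$ in $B$ for the $C^1$ topology. Then $g_k=A(u_k)(u_k)_x$
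tends uniformly to $g=A(u)u_x$. Integrating the modulus of the kernel gives
$\sup|Tg_k-Tg|\le4\sup|g_k-g|\to0$. The $Tg_k$ are bounded in
$C^{1+\lambda}$, so by Arzel\`a--Ascoli they converge to $Tg$ in $C^1$. Since
$Q$ is continuous on $C^1$, we get $\Phi(u_k)\to\Phi(u)$ in $C^1$.

So $\Phi$ is a continuous self-map of a nonempty convex compact subset of a
Banach space. By Schauder's theorem it has a fixed point.
\end{proof}

\begin{prop}\label{local}
In the chart above let $U=\{|z|<\delta/4\}$. For $a,b\in U$ and $w\in T_aM$,
\[
F_M(w)\le|w|/\delta,\qquad d_M(a,b)\le2|a-b|/\delta .
\]
In particular $F_M$ is finite, and so is $d_M$, since $M$ is connected.
\end{prop}

\begin{proof}
We may assume $w\ne0$ and $a\ne b$. The Lemma with $s=0$ and $v=\delta w/|w|$
gives the first bound. For the second take $s=|b-a|/\delta<\frac12$ and
$v=(b-a)/s$. Then $u(0)=a$ and $u(s)=b$, whence
$d_M(a,b)\le\artanh s\le2s$.
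\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Coincidence theorem}

If $\gamma:[0,1]\to M$ is piecewise $C^1$, then $F_M(\dot\gamma)$ is
measurable and bounded, by Propositions \ref{borel} and~\ref{local}. So we may
set
\[
\bar d_M(p,q)=\inf_\gamma\int_0^1F_M(\dot\gamma(t))\,dt,
\]
with $\gamma$ running over such paths from $p$ to $q$.

\begin{thm}
For every almost complex structure of class $C^\lambda$, $0<\lambda<1$, one
has $d_M=\bar d_M$. If $J$ is smooth, the same holds when only piecewise
smooth paths are admitted.
\end{thm}

\begin{proof}
Take a chain $(f_k,z_k,w_k)$ from $p$ to $q$, and join $z_k$ to $w_k$ by a
geodesic of $\D$. The images of these geodesics under the $f_k$ form a
piecewise $C^1$ path from $p$ to $q$. By (B) it is piecewise smooth if $J$ is
smooth. By Proposition~\ref{schwarz} the integral of $F_M$ along it is at most
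$\sum d_\D(z_k,w_k)$. Hence $\bar d_M\le d_M$, for either class of paths.

Conversely, let $\gamma$ be any piecewise $C^1$ path from $p$ to $q$, and put
\[
\varphi(t)=d_M(p,\gamma(t)).
\]
Since $|\varphi(t)-\varphi(t')|\le d_M(\gamma(t),\gamma(t'))$,
Proposition~\ref{local} shows that $\varphi$ is locally Lipschitz, hence
Lipschitz on $[0,1]$. So it is differentiable almost everywhere and is the
integral of its derivative.

Fix $t\in(0,1)$ at which both $\varphi$ and $\gamma$ are differentiable. Let
$f$ be any disk with $f(0)=\gamma(t)$ and $f_x(0)=r\dot\gamma(t)$, $r>0$. The
curves $h\mapsto f(h/r)$ and $h\mapsto\gamma(t+h)$ have the same position and
velocity at $h=0$, so in a chart centered at $\gamma(t)$ they differ by
$o(h)$. By Proposition~\ref{local}, as $h\downarrow0$,
\begin{align*}
\varphi(t+h)-\varphi(t)
&\le d_M\bigl(f(0),f(h/r)\bigr)+d_M\bigl(f(h/r),\gamma(t+h)\bigr)\\
&\le\artanh(h/r)+o(h)=h/r+o(h).
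\end{align*}
Thus $\varphi'(t)\le1/r$, and the infimum over $f$ and $r$ gives
$\varphi'(t)\le F_M(\dot\gamma(t))$. Therefore
\[
d_M(p,q)=\varphi(1)-\varphi(0)=\int_0^1\varphi'(t)\,dt
\le\int_0^1F_M(\dot\gamma(t))\,dt .
\]
Taking the infimum over $\gamma$ yields $d_M\le\bar d_M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
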